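\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Statement}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Groups whose element orders are at most $6$ or prime to $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} {\it Let $G$ be a group of finite exponent in which the order of every element is at most $6$ or prime to $6$. We prove that $G$ is locally finite unless its $2$-elements form a subgroup. This covers all groups with element orders at most $7$, and no particular bound is imposed on the orders prime to $6$. It follows that $A_7$, $L_2(11)$, $L_2(13)$ and all simple Suzuki groups are determined by their element orders among the groups whose $2$-elements do not form a subgroup.}\medskip

\noindent{\bf Keywords:} spectrum, locally finite group, involution, Burnside problem.

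\section{Introduction}

The {\it spectrum} $\omega(G)$ of a periodic group $G$ is the set of its element orders. We call $G$ {\it $2$-closed} if its $2$-elements form a subgroup. A finite group that is determined by its spectrum among finite groups is also determined by it among locally finite groups. To go further one has to solve a problem of Burnside type.

Local finiteness is known for the spectra $\{1,\dots,n\}$ with $n\le 6$ (see \cite{JLMM}) and for the spectra of $L_2(7)$ \cite{LK} and $L_3(4)$ \cite{JM15}. Continuing \cite{M20}, Jabara and Mamontov \cite{JM} obtained the theorem that a group with spectrum $\{1,\dots,7\}$ is isomorphic to $A_7$. Their proof rests on coset enumerations, which need the bound $7$ on all element orders. The alternative ``locally finite or $2$-closed'' was proved by Mazurov \cite{Maz} for periodic groups with elementary abelian centralizers of involutions, and by Guo and Mamontov \cite{GM} for the spectrum $\{1,2,3,6,7\}$. All the spectra just listed satisfy the condition
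\begin{itemize}
\item[$(*)$] $G$ has finite exponent, and the order of every element of $G$ is at most $6$ or prime to $6$.
\end{itemize}
Our main result is the following.

\begin{theorem*}
A group satisfying $(*)$ is locally finite or $2$-closed. In particular, its $2$-elements generate a locally finite subgroup.
\end{theorem*}

\begin{cor}\label{c1}
A group with no elements of order greater than $7$ is locally finite or $2$-closed.
\end{cor}

\begin{cor}\label{c2}
Let $G$ be a periodic group that is not $2$-closed.

{\rm(a)} If $G$ satisfies $(*)$, $\omega(A_7)\subseteq\omega(G)$ and $35\notin\omega(G)$, then $G\simeq A_7$.

{\rm(b)} If $\omega(G)=\omega(L)$, where $L$ is $L_2(11)$, $L_2(13)$ or a simple Suzuki group $Sz(q)$, then $G\simeq L$.
\end{cor}

\begin{cor}\label{c3}
If $G$ satisfies $(*)$, $\{2,3\}\subseteq\omega(G)$ and $6\notin\omega(G)$, then $G$ is locally finite.
\end{cor}

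The second alternative of the Theorem cannot be dropped (Example 1 in Section 6). Dropping it in Corollary \ref{c1} would include solving the Burnside problem for exponents $5$ and $7$. We do not settle the $2$-closed case for the spectra in Corollary \ref{c2}.

For $\omega(G)=\omega(A_7)$, Corollary \ref{c2} replaces the whole proof in \cite{JM} except the $2$-closed case, which is case 4 of Statement 2 in the arXiv version. We were unable to verify the argument given for that case. It uses $12\notin\omega(G)$ to find a section of $O_2(G)$ on which an element of order $3$ has no fixed points, and Example 2 shows that this step needs a further reason. No result of \cite{JM} is used below, and we make no machine computations.

The following questions remain.\medskip

{\bf Problem 1.} Does the Theorem hold for periodic groups of infinite exponent?\medskip

{\bf Problem 2.} Let $G$ have finite exponent and no elements of even order greater than $6$, as happens for $\omega(G)=\omega(A_8)$. Do the involutions of $G$ generate a locally finite subgroup?

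\section{Notations, preliminary results and strategy}

From now on $G$ satisfies $(*)$. This condition passes to subgroups and quotients. We write $C(X)$ and $N(X)$ for centralizers and normalizers in $G$, $X^\#$ for $X\setminus\{1\}$, and $\Gamma_n(X)$ for the set of elements of order $n$ in $X$. The largest normal $p$-subgroup of $X$ is $O_p(X)$, and $D_{2n}$ is dihedral of order $2n$. We regard $\Gamma_2(G)$ and $\Gamma_3(G)$ as graphs in which commuting elements are adjacent.

An element is {\it small} if its order is $1,2,3,4$ or $6$, and {\it large} otherwise. A large element commutes with no nontrivial small element. A $2$-subgroup centralizing an element of order $3$ is elementary abelian. If the product of involutions $a,b$ has odd order, then some involution of $\gen{a,b}$ interchanges $a$ and $b$. Otherwise both commute with the involution of $\gen{ab}$.

We use the following known results.
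\begin{itemize}
\item[(F1)] A group consisting of small elements is locally finite \cite{M13}. Local finiteness is preserved by extensions (Schmidt), so the normalizer of a nontrivial finite $2$- or $3$-subgroup of $G$ is locally finite.
\item[(F2)] A periodic group having an involution with finite centralizer is locally finite \cite{Shu}.
\item[(F3)] A locally finite group with a fixed-point-free automorphism of prime order is nilpotent (Thompson, Higman \cite{Hig}). Hence a $\{2,3\}$-subgroup of $G$ normalized by a large element is nilpotent.
\item[(F4)] Let $t$ be an involution in a group $H$ of period $4k$ with $k$ odd. If any two conjugates of $t$ generate a $2$-group, then $t\in O_2(H)$ \cite{M14}.
\item[(F5)] A group of exponent $3$ is nilpotent of class at most $3$, and of class at most $2$ if it has two generators. A fixed-point-free automorphism of order $2$ of a periodic group inverts every element.
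\end{itemize}
Sylow theory and the standard facts on coprime action \cite{Gor} are applied to locally finite groups by passing to finite subgroups. In particular, a locally finite group with arbitrarily large finite $p$-subgroups has an infinite one. If all its $p$-subgroups are finite, then the maximal ones are conjugate.

\begin{lemma}\label{cent}
Let a finite $p$-group $F$ act on an infinite locally finite $p$-group $X$ of finite exponent. Then $C_X(F)$ contains an infinite elementary abelian subgroup.
\end{lemma}

\begin{proof}
Let $Y\le X$ be finite and $F$-invariant, and let $A$ be maximal among the $F$-invariant abelian normal subgroups of $Y$. Then $C_Y(A)=A$, so the rank $r$ of $A$ tends to infinity with $|Y|$. The rank of $C_A(F)$ is at least $r/|F|$. Hence $C_X(F)$ has infinitely many elements of order $p$. Applying this to $F\times E$, we can enlarge any finite elementary abelian $E\le C_X(F)$.
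\end{proof}

\begin{lemma}\label{loc}
Let $L$ be a $\{2,3\}$-subgroup of $G$ and $\{p,q\}=\{2,3\}$.

{\rm(a)} If $O_q(L)=1$, then $C_L(O_p(L))\le O_p(L)$. So $L/O_q(L)$ is finite whenever $O_p(L/O_q(L))$ is finite.

{\rm(b)} $O_q(C_L(F))\le O_q(L)$ for every finite $p$-subgroup $F$ of $L$.

{\rm(c)} If $O_3(L)=1$, then the $2$-subgroups of $L/O_2(L)$ have order at most $\kappa$, an absolute constant.
\end{lemma}

\begin{proof}
(a) Finite subgroups of $L$ have $3$-length at most $2$ \cite{HH}. So they, and therefore $L$, lie in the product of the five varieties of exponents $4,3,4,3,4$. Thus every nontrivial section of $L$ has a nontrivial normal $2$- or $3$-subgroup. Put $C=C_L(O_p(L))$ and $Z=C\cap O_p(L)$. Clearly $O_p(C/Z)=1$. The preimage of $O_q(C/Z)$ is locally nilpotent, so it equals $Z$. Hence $C=Z$.

(b) Centralizers of $F$ pass to $L/O_q(L)$, so assume $O_q(L)=1$. Put $X=O_p(L)$ and $Y=O_q(C_L(F))$. Then $[Y,C_X(F)]\le X\cap Y=1$. Thompson's $P\times Q$ lemma gives $[Y,X]=1$, and $Y=1$ by (a).

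(c) Put $X=O_2(L)$ and $\bar L=L/X$. Suppose that an involution $\bar r$ centralizes a subgroup $\bar B$ of order $9$. A finite subgroup of least order mapping onto $\gen{\bar r}\times\bar B$ is nilpotent. So some $2$-element $r\notin X$ centralizes a subgroup $B$ of order $9$. For $x\in B^\#$ the $2$-group $C_X(x)\gen r$ is abelian. The subgroups $C_X(x)$ generate $X$, so $r$ centralizes $X$, contrary to (a).

Thus every involution of $\bar L$ has at most three fixed points in $O_3(\bar L)$. If $\bar L$ contains a four-group, then $|O_3(\bar L)|\le 27$, and (a) bounds $|\bar L|$. Otherwise its $2$-subgroups have order at most $8$.
\end{proof}

The next lemma is an instance of Gorenstein's signalizer functor method.

\begin{lemma}\label{sig}
Let $\{p,q\}=\{2,3\}$ and let $\Omega$ be a component of $\Gamma_p(G)$. Assume that $C(x)$ contains an infinite $p$-subgroup for some $x\in\Omega$. For $m\ge1$ let $\mathcal E_m$ be the set of finite elementary abelian subgroups $E$ of rank at least $m$ with $E^\#\subseteq\Omega$.

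{\rm(a)} For every $x\in\Omega$, $C(x)$ contains an infinite $p$-subgroup. Any two members of $\mathcal E_m$ are joined by a chain in $\mathcal E_m$ whose consecutive terms commute elementwise.

{\rm(b)} $\gen{O_q(C(x))\mid x\in\Omega}$ is a $q$-group.
\end{lemma}

\begin{proof}
(a) Let $L=C(x)$ contain an infinite $p$-subgroup, and put $\bar L=L/O_q(L)$. Then $X=O_p(\bar L)$ is infinite. For a finite $p$-subgroup $F\le L$ the group $C_L(F)$ maps onto $C_{\bar L}(\bar F)$, so it contains an infinite $p$-subgroup by Lemma \ref{cent}. Hence the assumption passes to the neighbours of $x$, and any two adjacent vertices of $\Omega$ lie in a common member of $\mathcal E_m$.

It remains to join two members $F,F'\le L$. Choose elementary abelian subgroups $\bar E_1,\bar E_3,\bar E_2\le X$ of rank $m+1$ centralizing $\bar F$, $\bar F'$ and $\gen{\bar E_1,\bar E_3}$ respectively. Lifting successively, we get a chain $F,E_1,E_2,E_3,F''$ in which $F''$ is conjugate to $F'$ under $O_q(L)$. The elements $k$ for which $E_3^k$ is joined to $E_3$ form a subgroup. It contains the centralizer of every maximal subgroup of $E_3$, so it contains $O_q(L)$.

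(b) Put $\theta(x)=O_q(C(x))$ and $\Theta(E)=\gen{\theta(x)\mid x\in E^\#}$ for $E\in\mathcal E_5$. By Lemma \ref{loc}(b), $\theta(x)\cap C(y)\le\theta(y)$ for commuting $x,y\in\Omega$. If $E,E'\in\mathcal E_5$ commute and $x\in E^\#$, then $\theta(x)$ is generated by the subgroups $\theta(x)\cap C(y)$ with $y\in E'^{\#}$. So $\Theta(E)=\Theta(E')$, and by (a) the group in question equals $\Theta(E)$.

It is generated by elements of the groups $\theta(x)$, $x\in E^\#$, that centralize a maximal subgroup of $E$. Any four such elements centralize a common $y\in E^\#$, so they lie in $\theta(y)$, which has class at most $3$. Thus $\Theta(E)$ is nilpotent and generated by $q$-elements.
\end{proof}

\begin{lemma}[cf.\ Zhurtov \cite{Zh}]\label{quad}
Let $x,y$ be automorphisms of an elementary abelian $p$-group with $x^2+x+1=y^2+y+1=0$. If $xy$ has finite order, then $\gen{x,y}$ is finite.
\end{lemma}

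\begin{proof}
The endomorphism $\tau=xy+(xy)^{-1}=xy+yx+x+y+1$ also equals $yx+(yx)^{-1}$, so it commutes with $x$ and $y$. The ring generated by $x,y$ is spanned by $1,x,y,xy$ over the finite ring $\mathbb F_p[\tau]$.
\end{proof}

\begin{lemma}\label{tri}
{\rm(a)} If $t,t'$ are involutions and $tt'$ is large, then $A=C(tt')$ is abelian, and $3$-subgroups of $N(A)$ have order at most $3$.

{\rm(b)} Let $|x|=3$, $|s|=2$, and let $h=xs$ be small. Either $\gen{x,s}$ is a finite $\{2,3\}$-group, or $|h|=6$ and there is an involution $t\in C(x)$ such that $th^3$ is large and $x$ normalizes $C(th^3)$.

{\rm(c)} Let $a,b,v$ be involutions with $[a,b]=1$, $|av|=3$ and $bv$ small. Then $F=\gen{a,b,v}$ is a finite $\{2,3\}$-group. If $|bv|=6$, then $F=T\gen{b,v}$ for an abelian normal subgroup $T$ inverted by $(bv)^3$.
\end{lemma}

\begin{proof}
(a) All elements of $A^\#$ are large. So $t$ inverts $A$, and $3$-subgroups of $N(A)$ act freely on it.

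(b) For $|h|\le4$ the group is an image of $A_4$ or $S_4$. The $(2,3,6)$ triangle group is $\mathbb Z^2\rtimes\gen h$, with $h$ a rotation of order $6$. The image $T$ of $\mathbb Z^2$ is finite. If it is not a $\{2,3\}$-group, then $|T|$ is prime to $6$, and $\gen{x,h}=T\gen h$ is a Frobenius group. The element $x$ lies in a complement other than $\gen h$. Let $t$ be the involution of that complement. Then $th^3\in T^\#$, and $C(th^3)=C(T)$ by (a).

(c) For $|bv|\le4$ the group is an image of a finite Coxeter group of order $24$ or $48$. For $|bv|=6$ it is an image of the affine Weyl group $\tilde G_2=\mathbb Z^2\rtimes\gen{b,v}$. The lattice is inverted by $(bv)^3$ and is generated by the conjugates of $ab(bv)^3$. This element commutes with $b$, so its image is small.
\end{proof}

A proper subgroup $M$ is {\it strongly embedded} if it contains an involution and $M\cap M^g$ contains none for $g\notin M$. The next lemma is standard.

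\begin{lemma}\label{se}
Let $M$ be strongly embedded and let $w\notin M$ be an involution. Then $|tw|$ is odd for all $t\in\Gamma_2(M)$, and $M\cap M^w$ is transitive on $\Gamma_2(M)$.
\end{lemma}

\begin{proof}
$M$ contains the centralizers of its involutions, which gives the first claim. So for $t,t'\in\Gamma_2(M)$ there is an involution $s$ with $t^{ws}=t'$. Then $ws\in M$, and $w$ inverts $ws$.
\end{proof}

The proof of the Theorem has two parts. If the $2$-subgroups are finite, centralizers of involutions in a counterexample have infinite normal $3$-subgroups, and we confront these with Lemma \ref{tri} (Section 3). If some $2$-subgroup is infinite, we find a finite subgroup that forces the $2$-subgroups it normalizes to be abelian (Section 4). This leads to a normal $2$- or $3$-subgroup (Section 5).

\section{Groups with finite $2$-subgroups}

This section is devoted to the following result.

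\begin{prop}\label{fin}
If $G$ contains an involution and all $2$-subgroups of $G$ are finite, then $G$ is locally finite.
\end{prop}

Let $R$ be the largest locally finite normal subgroup of $G$. If $R$ has a maximal $2$-subgroup $S\ne1$, then $G=RN(S)$ is locally finite. Otherwise $G/R$ satisfies the same hypotheses. So throughout the section we assume $R=1$ and seek a contradiction.

For an involution $t$ put $\theta(t)=O_3(C(t))$. This group is infinite by (F2) and Lemma \ref{loc}(a). An element $g$ of order $4$ inverts $\theta(g^2)$ by (F5). Hence $G$ has no subgroup $Q_8$. Let $\Omega(t)$ be the component of $\Gamma_3(G)$ containing $\theta(t)^\#$, let $M(t)$ be its stabilizer under conjugation, and put $P(t)=O_3(M(t))$. Clearly $C(t)\le M(t)$.

\begin{lemma}\label{P}
$P(t)$ is infinite.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega(t)$ and $M=M(t)$. By Lemma \ref{sig}, $W=\gen{O_2(C(x))\mid x\in\Omega}$ is a finite normal $2$-subgroup of $M$. If $W\ne1$, then $C_M(W)$ is a $\{2,3\}$-group of finite index in $M$, and Lemma \ref{loc}(a) applies. Assume $W=1$.

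{\bf(1)} {\it Let $X\ne1$ be a $3$-subgroup with $X^\#\subseteq\Omega$, and let $x,y\in\Gamma_3(N(X))$. Then $F=\gen{x,y}$ is a $3$-group.}

As $9\notin\omega(G)$, an element $z$ of order $3$ normalizing a $3$-subgroup satisfies $z^2+z+1=0$ on its invariant abelian sections. By Lemma \ref{quad}, $F$ normalizes a finite subgroup $Z\ne1$ of $Z(X)$. So $F$ is finite. By Lemma \ref{loc}, $O_2(C(Z))=1$ and $Y=O_3(C(Z))$ contains $C(Y)$. Choose a finite $F$-invariant $Y_0\le Y$ with $C_F(Y_0)\le Y$. The kernel of the action of $F$ on $U=Y_0/\Phi(Y_0)$ is a $3$-group.

Suppose that $F$ is not a $3$-group. Then it acts nontrivially on some composition factor of $U\otimes\overline{\mathbb F}_3$. An irreducible linear group in characteristic $3$ generated by two quadratic $3$-elements contains $SL_2(3)$ \cite[Theorem 3.8.1]{Gor}. By the Frattini argument, some $z\in\Gamma_3(F)$ normalizes but does not centralize a $2$-subgroup $S$ of $F$. A minimal such $S$ is $Q_8$ or a four-group, and $Q_8$ is excluded. So $z$ cyclically permutes three nonzero eigenspaces of $S$ in $U$, contrary to $z^2+z+1=0$.

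{\bf(2)} Let $P$ be a maximal $3$-subgroup containing $\theta(t)$. Suppose that $X=P\cap P'\ne1$ for another maximal $3$-subgroup $P'$. Choose $P'$ so that $X$ contains a term $Z_i(P)$ of the upper central series with $i\ge0$ as large as possible. By (1), $N_P(X)$ and $N_{P'}(X)$ lie in one maximal $3$-subgroup. It contains $Z_{i+1}(P)$, so it equals $P$. Then $N_{P'}(X)=X$, whence $P'=X\le P$, a contradiction. It follows that $\Omega=P^\#$ and $P=P(t)$.
\end{proof}

By Lemma \ref{P}, $\Omega(t)=\Gamma_3(M(t))$. We shall use the following consequences without comment.
\begin{itemize}
\item $M(t)$ is a proper self-normalizing subgroup containing the normalizers of its nontrivial $3$-subgroups.
\item Distinct subgroups $M(t)$ share no element of order $3$.
\item An involution $u\in M(t)$ with $M(u)\ne M(t)$ inverts $P(t)$.
\end{itemize}

\begin{lemma}\label{caseA}
There are commuting involutions $a,b$ with $M(a)\ne M(b)$.
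\end{lemma}

\begin{proof}
Suppose not, and put $M=M(t)$, $P=P(t)$. An involution $u\in M$ is conjugate to $t$ in $M$ or has a common neighbour with $t$. So $M(u)=M$, and $M$ is strongly embedded. Fix an involution $w\notin M$. The nontrivial elements of $D=M\cap M^w$ are large, so $w$ inverts $D$. The abelian group $D$ has finite exponent and acts freely on $P$, so it is finite. By Lemma \ref{se}, $M$ and its conjugate $M(w)$ have only finitely many involutions.

Let $x\in P^\#$. Every finite $\{2,3\}$-subgroup $F$ containing $x$ lies in $M$. This is clear if $O_3(F)\ne1$. Otherwise all involutions $u\in O_2(F)$ have the same $M(u)$, so $x\in F\le M(u)$ and $M(u)=M$.

Since $x\notin M(w)$, the order of $ww^x$ is odd. Hence $h=xs\in C(w)$ for some involution $s$. Here $h$ is a nontrivial small element of $M(w)$, so $h\notin M$. By Lemma \ref{tri}(b), $x$ normalizes $C(t'w')$ for some $t'\in\Gamma_2(M)$ and $w'\in\Gamma_2(M(w))$ with $t'w'$ large. By Lemma \ref{tri}(a), each pair $(t',w')$ serves at most two elements $x$. So $P$ is finite, a contradiction.
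\end{proof}

\begin{lemma}\label{caseB}
All involutions of $G$ are conjugate, and so are all four-groups. If $V$ is a four-group and $t\in V^\#$, then $N(V)\simeq A_4$ and $M(t)=C(t)=P(t)V$. Every involution of $C(t)$ other than $t$ inverts $P(t)$.
\end{lemma}

\begin{proof}
Let $V$ be a four-group on whose involutions $M(\cdot)$ is not constant.

{\bf(1)} {\it $C(V)=V$, and $2$-subgroups containing $V$ have order at most $8$.}

No element of order $3$ centralizes $V$. Suppose that $V$ lies in an elementary abelian group $E$ of order $8$, and let $a,b\in V^\#$. Some maximal subgroup of $E$ centralizes an element of $\theta(a)^\#$, and the same holds for $\theta(b)^\#$. An involution $e$ common to these two subgroups gives $M(a)=M(e)=M(b)$. So there is no such $E$. If $g\in C(V)$ has order $4$, then $g^2\in V$, and all elements of $gV$ invert $\theta(g^2)$. Then $V$ centralizes $\theta(g^2)$, which is impossible. Finally, a finite $2$-group with a self-centralizing four-group is dihedral or semidihedral.

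{\bf(2)} Write $V^\#=\{a,b,c\}$ so that $M=M(a)$ differs from both $M(b)$ and $M(c)$. Then $b$ and $c$ invert $P=P(a)$, so $P$ is abelian and $a\in C(P)$. The group $C(P)$ is normal in $M$, has abelian $2$-subgroups, and $O_3(C(P))=P$ is central in it. By Lemma \ref{loc}(a) its $2$-elements form an elementary abelian subgroup $W$. Thus $a\in W\trianglelefteq M$, and $M(u)=M$ for $u\in W^\#$. By (1), $C_W(b)=\gen a$, so $|W|\le4$.

{\bf(3)} {\it $W=\gen a$.}

Suppose $|W|=4$. Then $M$ is a $\{2,3\}$-group with maximal $2$-subgroup $W\gen b\simeq D_8$, so $W$ contains all $2$-elements of $C(W)$. Let $M'\ne M$ be a conjugate of $M$ and $W'$ the corresponding conjugate of $W$. Then $D=M\cap M'$ is a $2$-group.

We claim that $W'\cap M\ne1$. Otherwise $D$ acts faithfully on $W'$. So $|D|\le2$, and $C_M(u')=C_D(u')=1$ for some $u'\in W'^{\#}$. Hence for each $u\in W^\#$ the order of $uu'$ is odd, and some involution $s_u$ interchanges $u$ and $u'$. These three distinct involutions interchange $M$ and $M'$, so they lie in one coset of $D$. This is impossible.

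Take an involution $b'\in W'\cap M$, an involution $z\in C_W(b')$ and $x\in P^\#$. Then $b'$ inverts $x$. The $2$-group $D'=M'\cap M'^x$ contains $z$ and, by the claim, meets $W'$ nontrivially. As $z\notin W'$, we have $C_{W'}(z)=\gen{b'}$, so $b'\in D'$. In the same way $b'^x\in D'$. But $b'b'^x$ has order $3$.

{\bf(4)} Now $M=C(a)$, $P=\theta(a)$ and $C(P)=P\times\gen a$. The elements inverting $P$ form the coset $bC(P)$, which consists of involutions. So $a$ is not a square.

If $N(V)\simeq D_8$, with centre $\gen b$ say, then $M(b)$ differs from both $M(a)$ and $M(c)$. So $b$ can play the role of $a$, although it is a square. Thus $N(V)=V$ or $N(V)\simeq A_4$, and $V$ is a maximal $2$-subgroup. Lemma \ref{loc}(a) gives $C(a)=PV$.

Suppose $N(V)=V$. By Burnside's fusion argument $a$ and $b$ are not conjugate. Take $x\in P^\#$ and $y\in\theta(b)^\#$, and note that $a$ inverts $y$ by (1). The involutions $v=bx$ and $u=ay$ are not conjugate, so $uv$ is small. By Lemma \ref{tri}(c), $F=\gen{b,u,v}$ is a finite $\{2,3\}$-group. Its Sylow $2$-subgroup $\gen{b,u}$ is conjugate to $V$, so $F$ has a normal $2$-complement. Thus $x\in O_3(F)$ and $F\le M=C(a)$, whereas $[a,u]\ne1$.

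So $N(V)\simeq A_4$, and all involutions of $C(a)$ are conjugate to $a$. An involution not conjugate to $a$ would commute with one of them, which is therefore impossible. The conjugacy of four-groups follows from Sylow's theorem in $C(a)$.
\end{proof}

In particular, $4\notin\omega(G)$, $t$ is the only involution centralizing a given element of $P(t)^\#$, and $F/O_3(F)$ embeds in $A_4$ for every finite $\{2,3\}$-subgroup $F$.

\begin{lemma}\label{pent}
{\rm(a)} Let $b\ne u$ be commuting involutions, and let $v$ be an involution with $|bv|=3$ and $uv$ small. Then $bv\in P(t)$ for some $t\in\gen{b,u}^\#$.

{\rm(b)} If $V$ is a four-group and $a\notin V$ is an involution, then $|av|$ is odd for some $v\in V^\#$.
\end{lemma}

\begin{proof}
(a) $F=\gen{b,u,v}$ is a finite $\{2,3\}$-group by Lemma \ref{tri}(c), and $bv\in O_3(F)$. Some $t\in\gen{b,u}^\#$ centralizes a nontrivial element of $O_3(F)$. Then $O_3(F)\le P(t)$.

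(b) Let $V^\#=\{v_1,v_2,v_3\}$ and suppose that all $|av_i|$ are even. For an involution $n\in C(v_1)\setminus V$, one of $nv_2$, $nv_3$ lies in $P(v_1)^\#$. So $a$ commutes with no $v_i$, and the elements $n_i=(av_i)^3$ are involutions of $C(a)\cap C(v_i)$ outside $V$. Say $n_1v_2\in P(v_1)^\#$. The product $n_1n_2\in C(a)$ is small, so (a) gives $v_1\in\gen{v_2,n_2}$. Then $n_2\in V$, a contradiction.
\end{proof}

\begin{lemma}\label{hol}
Let $|x|=3$, $|u|=2$, and let $|uu^x|$ be odd. Then one of the following holds:

{\rm(i)} some involution of $C(u)$ normalizes $\gen x$;

{\rm(ii)} $x$ lies in some $P(t)$ and in a subgroup isomorphic to $A_4$;

{\rm(iii)} $x$ lies in some $P(t)$, $tu$ is large, and $x$ normalizes $C(tu)$.
\end{lemma}

\begin{proof}
Choose an involution $s$ with $h=xs\in C(u)$, and put $F=\gen{x,s}$. If $|h|=2$, then $h$ inverts $x$. If $|h|=3$, then $F\simeq A_4$ and $\gen x$ is conjugate to $\gen h$. Let $|h|=6$, so that $h^3=u$. If $F$ is a finite $\{2,3\}$-group, then $h^2\in O_3(F)$, so $F\le C(u)$ and (i) holds. Otherwise Lemma \ref{tri}(b) gives (iii).
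\end{proof}

\begin{proof}[Proof of Statement \ref{fin}]
Let $V$ be a four-group, $\rho\in\Gamma_3(N(V))$, $a\in V^\#$ and $b=a^\rho$. An involution of $C(a)$ normalizing $\gen\rho$ would normalize $V$, so there is no such involution.

It suffices to find $x\in C(\rho)\setminus\gen\rho$ such that $|aa^y|$ is even for all $y\in\gen\rho x$. Indeed, Lemma \ref{pent}(b) then gives $a\in V^x$. As $\rho$ normalizes $V^x$, we get $V=V^x$ and $x\in\gen\rho$.

{\bf(1)} Let $\rho\in P(r)$ for some involution $r$. Apply Lemma \ref{hol} to $u=a$ and $y\in P(r)^\#$. Every subgroup of $P(r)$ has normalizer $C(r)$ unless it is trivial, so (i) never holds. Distinct subgroups of $P(r)$ are not conjugate, while all subgroups $A_4$ are. So (ii) holds only for $y\in\gen\rho$. By Lemma \ref{tri}(a), (iii) holds for at most two elements $y$. Since $P(r)$ is infinite, $x$ exists.

{\bf(2)} Let $\rho$ lie in no $P(t)$. Then $C(\rho)$ is a $3$-group, and no $y\in C(\rho)^\#$ commutes with an involution. An involution inverting $y$ inverts $C(y)$ by (F5), and so inverts $\rho$. By Lemma \ref{hol}, $|aa^y|$ is even for all $y\in C(\rho)^\#$. It remains to show that $C(\rho)\ne\gen\rho$.

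Let $k\in P(a)^\#$ and $v=bk$. Then $v^\rho\in C(b)\setminus V$, so $a\notin\gen{b,v^\rho}$, and $vv^\rho$ is large by Lemma \ref{pent}(a). By Lemma \ref{hol}, $v$ commutes with an involution $n_k$ inverting $\rho$. If $n_k=n_l$ with $k\ne l$, then $n_k$ centralizes $k^{-1}l$, so $n_k=a$. But $a$ does not invert $\rho$. Hence infinitely many involutions invert $\rho$, and $C(\rho)$ is infinite.
\end{proof}

\section{Existence of a rigid subgroup}

Let $\mathcal F$ consist of $S_3\times S_3$ and the groups $D_{2p}$ with $p\ge5$ prime. A subgroup of $G$ is {\it rigid} if it is isomorphic to a member of $\mathcal F$ and normalizes a nontrivial finite $2$-subgroup. The name is explained by the next lemma.

\begin{lemma}\label{rig}
Let $Q$ be a normal $2$-subgroup of $L\le G$ with $L/Q\in\mathcal F$. Then $Q$ is abelian.
\end{lemma}

\begin{proof}
We may assume that $L$ is finite. Commutation induces a bilinear map $U\times U\to U'$, where $U=Q/\Phi(Q)$ and $U'=Q'/[Q',Q]Q'^2$. We extend scalars to $\overline{\mathbb F}_2$ and show that this map is zero.

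Let $L/Q\simeq D_{2p}$ and $y\in\Gamma_p(L)$. Since $C_Q(y)=1$, the element $y$ has no fixed vectors in $U$ or $U'$, and some involution $r\in L$ inverts it. For $q\in Q$ we have $(q^rq)^2=(rq)^4=1$. Substituting $q=q_1q_2$ gives $[u+u^r,v+v^r]=0$ for all $u,v\in U$. Let $u,v$ be eigenvectors of $y$ with eigenvalues $\lambda,\mu$. The four terms of this sum belong to the eigenvalues $\lambda^{\pm1}\mu^{\pm1}$. Either $\lambda\mu=1$, or $\lambda\mu$ differs from the other three. In both cases $[u,v]=0$.

Let $L/Q\simeq S_3\times S_3$, and let $\gen{x_1}\times\gen{x_2}$ be a Sylow $3$-subgroup, with $x_i$ mapping into the $i$-th factor. By the Frattini argument some $2$-element $r$ inverts $x_1$ and centralizes $x_2$. The $2$-subgroups of $C(x_2)$ are abelian, so $r$ and $r^{x_1}$ centralize $C_Q(x_2)$, and then so does $x_1$. By symmetry $C_Q(x_1)=C_Q(x_2)$. Hence no common eigenvector of $x_1,x_2$ in $U$ or $U'$ has exactly one eigenvalue equal to $1$. Let $u,v\in U$ be common eigenvectors. If both are fixed by $x_1x_2$, or both by $x_1x_2^{-1}$, then $[u,v]=0$, because the centralizers of these elements in $Q$ are abelian. Otherwise their pairs of eigenvalues are $(\lambda,\lambda)$ and $(\mu,\mu^{-1})$ with $\lambda,\mu\ne1$. Exactly one of $\lambda\mu$, $\lambda\mu^{-1}$ equals $1$, so again $[u,v]=0$.
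\end{proof}

Consider the following hypothesis.
\begin{itemize}
\item[(C)] $G$ has an infinite $2$-subgroup, $O_2(G)=O_3(G)=1$, and the graph $\Gamma_2(G)$ is connected.
\end{itemize}
Assume (C), and put $Q(t)=O_2(C(t))$ for an involution $t$. By Lemma \ref{sig}, $O_3(C(t))=1$. So $Q(t)$ is infinite and meets every $2$-subgroup of $C(t)$ in a subgroup of index at most $\kappa$. Let $W\ne1$ be a finite $2$-subgroup. Applying Lemmas \ref{cent} and \ref{loc}(b) in $C(t)$ with $t\in Z(W)$, we obtain
\begin{equation}\label{CW}
O_3(C(W))=1,\ \text{ and $C(W)$ has an infinite elementary abelian $2$-subgroup.}
\end{equation}

\begin{prop}\label{ex}
A group satisfying {\rm(C)} contains a rigid subgroup.
\end{prop}

In the rest of the section $G$ is a counterexample. For elements $a,b$ of order at most $2$, write $a\approx b$ if $\gen{a,b}$ is a $2$-group. Since $8\notin\omega(G)$, this is equivalent to $[a,a^b]=1$.

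\begin{lemma}\label{close}
{\rm(a)} Let an involution $r$ centralize an involution $c$ and invert a finite abelian subgroup $Y$. If $c\approx ry$ for all $y\in Y$, then $\gen{c^Y}$ is elementary abelian and normalized by $Y\gen r$.

{\rm(b)} Let $t,v,b$ be involutions with $[t,v]=1$, $b\approx t$ and $b\approx v$. If $t^b\approx v$, then $b\approx tv$. Otherwise $G$ contains $S_3\times S_3$.
\end{lemma}

\begin{proof}
(a) $c$ commutes with $c^{ry}=c^y$.

(b) The dihedral groups $\gen{t^b,v}\le C(t)$ and $\gen{t,v^b}$ commute elementwise and are interchanged by $b$. Either both are $2$-groups or both contain $S_3$.
\end{proof}

\begin{lemma}\label{noS}
$G$ has no subgroup $S_3\times S_3$. Consequently, if $[t,v]=1$, $b\approx t$ and $b\approx v$, then $b\approx tv$.
\end{lemma}

\begin{proof}
Suppose $F=\Sigma_1\times\Sigma_2\le G$, where $\Sigma_i=\gen{x_i,r_i}\simeq S_3$, $|x_i|=3$ and $|r_i|=2$. Let $B$ be a finite elementary abelian $\Sigma_1$-invariant subgroup of $Q(r_2)$. By Lemma \ref{cent}, some involution $c\in Q(r_2)\setminus B$ centralizes $B\gen{r_1}$. By Lemma \ref{close}(a), $B\gen{c^{\Sigma_1}}$ is a larger subgroup of the same kind. So there is an infinite such $B$. Replacing it by $C_B(x_1)$ or $[B,x_1]$, assume that $x_1$ acts on $B$ trivially or without fixed points.

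Choose an involution $b\in C_B(r_1)\cap Q(r_1)$. Let $t\in\Sigma_1$ and $v\in\Sigma_2$ be involutions. Then $b\approx t$ and $b\approx v$. The element $c=b^tb$ is trivial or conjugate to $b$ under $\Sigma_1$, so $c\approx v$. As $t$ commutes with $c$ and $v$, also $t^b=tc\approx v$. By Lemma \ref{close}(b), $b\approx tv$. Now Lemma \ref{close}(a) with $r=r_1r_2$ and $Y=\gen{x_1,x_2}$ shows that $F$ is rigid.
\end{proof}

\begin{lemma}\label{triple}
Let $a,b,v$ be involutions with $[a,b]=1$, $|av|=3$ and $bv$ small. Then exactly one of the relations $b\approx v$, $ab\approx v$ holds.
\end{lemma}

\begin{proof}
By Lemma \ref{noS} at most one holds. Assume $|bv|\in\{3,6\}$ and put $F=\gen{a,b,v}$. It is enough to show $F/O_2(F)\simeq S_3$, for then $b$ or $ab$ lies in $O_2(F)$. If $|bv|=3$, then $F$ is an image of $S_4$.

Let $|bv|=6$, $t=(bv)^3$ and $y=(bv)^2$, and take $T$ from Lemma \ref{tri}(c). If $O_3(T)\ne1$, then the centralizer of $y$ in $O_3(T)$ is nontrivial and $\gen{b,t}$-invariant. So it contains an element $x\ne1$ centralized by some $r\in\{b,bt\}$. Then $\gen{x,t}\times\gen{y,r}\simeq S_3\times S_3$, which is excluded. So $T$ is a $2$-group, as required.
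\end{proof}

\begin{lemma}\label{dih}
Let $z\approx u$ be involutions and let $b\in Q(z)$ be an involution. Then the conjugates of $z$ under $\gen{b,u}$ commute. In particular, $bu$ is small, and $z\approx v$ for every involution $v\in\gen{b,u}$.
\end{lemma}

\begin{proof}
Put $y=bu$ and $z_i=z^{y^i}$. The involution $by^{i+j}$ interchanges $z_i$ and $z_j$. So $z_i\approx z_j$ implies $z_i\approx by^{i+j}$, that is, $[z_i,z_j]=1$. By assumption $z_0$ commutes with $z_1=z^u$.

Suppose that $[z_i,z_j]=1$ whenever $|i-j|\le k$, where $k\ge1$. Then $z_k$, $z_1$ and $z_{-1}=z_1^b$ lie in $C(z)$. The last two are congruent modulo $Q(z)$, and $[z_k,z_1]=1$. Hence $z_k\approx z_{-1}$, so they commute. By induction all $z_i$ commute. If $bu$ were large, $\gen{b,u}$ would contain a rigid subgroup.
\end{proof}

\begin{lemma}\label{gen}
Let $W\ne1$ be a finite $2$-subgroup and $\Phi$ a finite set of involutions. There is an involution $c\in C(W)$ with $c\approx u$ for all $u\in\Phi$.
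\end{lemma}

\begin{proof}
Fix an involution $u$ and an integer $m$ with $2^m>2\kappa^2$. Call $E\in\mathcal E_m$ {\it good} if $e\approx u$ for some $e\in E^\#$. We claim that $E$ is good whenever it centralizes an involution $z\approx u$.

Take an involution $a\in E\cap Q(z)$. By Lemma \ref{dih} we may assume $|au|\in\{3,6\}$. Put $t=(au)^3$ and $v=ut$. Then $|av|=3$ and $z\approx v$. Choose $b\in E\cap Q(z)\cap Q(a)$ outside $\gen a$. By Lemma \ref{dih}, $bv$ is small. By Lemma \ref{triple}, $e\approx v$ for some $e\in\{b,ab\}$. Also $e\approx t$, since $e\in Q(a)$ and $t\in C(a)$. Lemma \ref{noS} gives $e\approx vt=u$, proving the claim.

So the members of $\mathcal E_m$ centralizing $u$ are good, and so is every member commuting with a good one. By Lemma \ref{sig}(a) all are good. Let $A\le C(W)$ be an infinite elementary abelian $2$-subgroup. By Lemma \ref{noS}, $\{c\in A\mid c\approx u\}$ is a subgroup. It meets every subgroup of rank $m$ nontrivially, so it has finite index in $A$. Intersect these subgroups over $u\in\Phi$.
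\end{proof}

\begin{proof}[Proof of Statement \ref{ex}]
{\bf(1)} {\it The product of any two involutions is small, and every involution inverts an element of order $3$.}

By Lemmas \ref{gen} and \ref{close}(a), every dihedral subgroup normalizes a nontrivial finite $2$-group. This gives the first claim. The second follows from (F4), because $O_2(G)=1$.

Let $e,v$ be involutions such that $x=ev$ has order $3$, and put $\Sigma=\gen{e,v}$. For an involution $r\in C(e)$ with $r\approx v$, the group $\gen{r^\Sigma}$ is abelian by Lemma \ref{close}(a). So $r^*=rr^xr^{x^2}$ centralizes $\Sigma$.

{\bf(2)} {\it No involution $e$ centralizes a subgroup $S_3$.}

Take $v,x,\Sigma,r$ as above. Put $f=r^x$ and $w=rr^*=ff^e$. We show that $w\approx s$ for all involutions $s\in C(e)$. Otherwise $|ws'|=3$ for some involution $s'\in\gen{w,s}\le C(e)$. By Lemma \ref{triple}, exactly one of $f\approx s'$, $f^e\approx s'$ holds. But conjugation by $e$ interchanges these two relations. By Lemma \ref{noS} it follows that $r\approx s$ if and only if $r^*\approx s$.

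Suppose that $r_1,r_2,r_3$ are the involutions of a subgroup $S_3$ of $C(e)$. By Lemma \ref{triple}, for each $i$ we have $r_i\approx v$ or $er_i\approx v$. So there are involutions $r,s\in C(e)$ with $r\approx v$, $s\approx v$ and $|rs|=3$. Applying the previous paragraph twice gives $r^*\not\approx s^*$. Then $\gen{r^*,s^*}$ contains $S_3$ and centralizes $\Sigma$, contrary to Lemma \ref{noS}.

{\bf(3)} By (2) we always have $r^*=1$. So $\gen{r,\Sigma}\simeq S_4$, with $r$ in the normal four-group. Such an $r$ exists by Lemma \ref{gen}, and therefore $G$ contains involutions $b,b'$ with $|bb'|=4$. Take $e=(bb')^2$, and $v,x,\Sigma$ as above. Multiplying $b$ and $b'$ by $e$ if necessary, we may assume $b\approx v$ and $b'\approx v$. Then $S=\gen{b,\Sigma}$ and $S'=\gen{b',\Sigma}$ are isomorphic to $S_4$. Choose an involution $c\in C(\gen{b,b'})$ with $c\approx u$ for all involutions $u\in S\cup S'$.

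Identify $S$ with $S_4$ so that $e=(12)$ and $b=(12)(34)$. As $c$ centralizes $C_S(e)$, we can define $c_{ij}=c^g$, where $g\in S$ and $e^g=(ij)$. Any two transpositions are interchanged by an involution of $S$, so the $c_{ij}$ commute. By (2), $c_{ij}c_{jk}c_{ik}=1$. Hence
$$c_{12}c_{34}=c_{13}c_{24}=c_{14}c_{23}.$$
This element centralizes $S$, so it is trivial. Thus $c=c_{12}=c_{34}$ centralizes $O_2(S)$, and in particular $b^x$. In the same way $c$ centralizes $b'^x$, and hence $e^x$. So $c$ centralizes $\gen{e,e^x}=\Sigma$, contrary to (2).
\end{proof}

\section{Infinite $2$-subgroups}

We now combine the two preceding sections.

\begin{prop}\label{inf}
If $O_2(G)=O_3(G)=1$, then all $2$-subgroups of $G$ are finite.
\end{prop}

\begin{lemma}\label{red}
A counterexample $G$ to Statement \ref{inf} has a subgroup $M$ such that $M/O_3(M)$ satisfies {\rm(C)}.
\end{lemma}

\begin{proof}
We may assume that $\Gamma_2(G)$ is disconnected. Let $M$ be the stabilizer of a component $\Omega$ meeting an infinite $2$-subgroup. An involution of $M$ is conjugate in $M$ to an element of $\Omega$ or has a common neighbour with it. So $\Gamma_2(M)=\Omega$, and $M$ is strongly embedded. Let $w\notin M$ be an involution and $D=M\cap M^w$. By Statement \ref{fin}, $D\gen w$ is locally finite. By Lemma \ref{se}, $D$ is transitive on $\Omega$.

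We only have to show that $X=O_2(M/O_3(M))$ is trivial. Otherwise $X$ contains all the involutions of $M/O_3(M)$, and there are infinitely many of them. Let $Y$ be the transitive permutation group induced on them by $D$. It is infinite, locally finite and has no involutions. Either $Y$ has a large element, or it has exponent $3$ and a nontrivial central element, which fixes no point. In both cases $X$ is nilpotent by (F3). So the involutions of $X$ are central, and together with $1$ they form an elementary abelian group $Z$.

Large elements of $Y$ have no fixed points in $Z^\#$. As $Y$ has an infinite abelian subgroup \cite{HK}, it has a subgroup of order $9$. Suppose that $Y$ also has an element $y$ of prime order at least $5$. Together they generate a finite group of odd order, which is soluble. Let $N$ be a minimal normal subgroup of it. A noncyclic group of order $9$ cannot act freely on $N$, so $N$ is a $3$-group. Then $N\gen y$ is a Frobenius group acting faithfully on $Z$, so $y$ has a fixed point in $Z^\#$. This contradiction shows that $Y$ has exponent $3$.

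Hence $Y$ has a normal subgroup $B$ of order $9$. By transitivity $C_Z(B)=1$. So $Z$ is the direct product of the groups $C_Z(B_i)$, where $B_1,\dots,B_4$ are the subgroups of order $3$ in $B$. The union of these factors is $Y$-invariant, so it equals $Z$. Then $Z=C_Z(B_i)$ for some $i$, although $Y$ acts faithfully.
\end{proof}

\begin{lemma}\label{lift}
A counterexample $G$ to Statement \ref{inf} contains a rigid subgroup.
\end{lemma}

\begin{proof}
Take $M$ from Lemma \ref{red}. By Statement \ref{ex}, $M/O_3(M)$ has a rigid subgroup $\bar F$. By the Frattini argument, some nontrivial finite $2$-subgroup of $M$ is normalized by a finite group $L$ which is an extension of a $3$-group by $\bar F$. It suffices to find a copy of $\bar F$ in $L$. For $\bar F\simeq D_{2p}$ the extension splits.

Let $\bar F\simeq S_3\times S_3$. Then $L$ contains a four-group $\gen{r_1,r_2}$ and elements $x_1,x_2\in O_3(L)^\#$ such that $r_i$ inverts $x_i$ and centralizes $x_{3-i}$. If $z=[x_1,x_2]$ is trivial, we are done. Otherwise $z$ commutes with $x_1$ and is inverted by both $r_i$. So $\gen{x_1,r_1r_2}\times\gen{z,r_2}\simeq S_3\times S_3$.
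\end{proof}

\begin{proof}[Proof of Statement \ref{inf}]
By Lemma \ref{red} it is enough to derive a contradiction from (C). Let a rigid subgroup $F$ normalize the finite $2$-subgroup $W\ne1$. By Lemma \ref{rig}, all $F$-invariant $2$-subgroups are abelian. Put $Q=O_2(C(W))$ and $M=N(Q)$. By \eqref{CW} and Lemma \ref{loc}(a), $Q$ is an infinite abelian group containing $W$, and $C(Q)=Q$. Hence $O_2(M)=Q$ and $O_3(M)=1$.

If $W_1\ne1$ is a finite $F$-invariant subgroup of $Q$, then $O_2(C(W_1))Q$ is abelian. Both factors contain their centralizers in $C(W_1)$, so they coincide. Thus $C(W_1)\le M$.

{\bf(1)} {\it The $2$-subgroups of $M/Q$ are finite.}

If $M$ is a $\{2,3\}$-group, use Lemma \ref{loc}(c). Otherwise the preimage of $O_3(M/Q)$ is nilpotent by (F3), so it equals $Q$. If $M/Q$ had an infinite $2$-subgroup, then by Lemma \ref{lift} a member of $\mathcal F$ would normalize a nontrivial $2$-subgroup of $M/Q$. The preimage of the latter is abelian by Lemma \ref{rig}, contrary to $C(Q)=Q$.

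{\bf(2)} {\it If $Q^g$ is commensurable with $Q$, then $g\in M$.}

Since $Q\cap Q^g$ has finite index in $Q$, it contains some $W_1$ as above. So $Q^g\le M$. Hence the conjugates of $Q$ commensurable with $Q$ normalize one another and generate a normal $2$-subgroup of $M$. This subgroup is $Q$. As $g$ has finite order, $Q^g\le Q$ gives $Q^g=Q$.

{\bf(3)} {\it Every $2$-subgroup $S\ge Q$ lies in $M$.}

Suppose not, and put $S_1=S\cap M$. By (1), $S_1/Q$ is finite. Let $H\ge Q$ be the subgroup of those elements of $S_1$ that centralize a subgroup of finite index in $Q$. Then $n=|S_1:C_Q(H)|$ is finite. Choose a finite subgroup $S_0\le S$ with $W\le S_0\not\le M$, so large that every element of $S_1\setminus H$ has more than $n$ conjugates under $S_0\cap Q$. This is possible because $C_Q(s)$ depends only on the coset $Qs$.

Now $S_0\cap H$ consists of the elements having at most $n$ conjugates in $S_0\cap M$, so it is characteristic there. Take $s\in S_0\setminus M$ normalizing $S_0\cap M$. Then $s$ normalizes $C=C_S(S_0\cap H)$, and
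$$C_Q(H)\le C\le S\cap C(W)\le S_1.$$
So both $Q$ and $Q^s$ are commensurable with $C$, contrary to (2).

{\bf(4)} {\it $Q^g\cap M=1$ for $g\notin M$.}

Let $a\in Q$ be an involution. By (3), $Q(a)Q\le M$. By (1) and Lemma \ref{loc}(c), $Q(a)$ is commensurable with $Q$. So (2) shows that distinct conjugates of $Q$ intersect trivially, and in particular $C(a)\le M$. If now $a$ is an involution in $Q^g\cap M$, then $C_Q(a)$ is an infinite subgroup of $M^g$. By (1) it meets $Q^g$ nontrivially, so $g\in M$.

{\bf(5)} Let $S$ be a finite $2$-subgroup with $S\cap Q\ne1$. By (4), $N_S(S\cap M)\le M$, so $S\le M$. The same then holds for infinite $S$.

Let $u\in M$ be an involution. Since $C_Q(u)$ is infinite, $Q(u)\cap Q\ne1$, and so $Q(u)\le M$. For $g\in C(u)$ we get $1\ne Q^g\cap Q(u)\le Q^g\cap M$. Hence $C(u)\le M$. As $\Gamma_2(G)$ is connected, $M$ contains all involutions. By (4), $M=G$, contrary to $O_2(G)=1$.
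\end{proof}

\section{Theorem proof, corollaries and examples}

\begin{proof}[Proof of the Theorem]
Suppose that $G$ is not locally finite. Then neither are $\bar G=G/O_2(G)$ and $H=\bar G/O_3(\bar G)$, and $\bar G$ has a large element by (F1). By (F3) the preimage of $O_2(H)$ in $\bar G$ is nilpotent. So $O_2(H)=O_3(H)=1$. By Statement \ref{inf} the $2$-subgroups of $H$ are finite, and by Statement \ref{fin} they are trivial. Hence $O_2(G)$ contains all $2$-elements of $G$. It is locally finite by (F1).
\end{proof}

Corollary \ref{c1} is a special case.

\begin{proof}[Proof of Corollary \ref{c2}]
The spectra in (b) satisfy $(*)$, so $G$ is locally finite in both cases. It is the directed union of its finite subgroups $H$ with $\omega(H)=\omega(G)$, and it suffices to identify each such $H$. For (b) this is done in \cite{BS94,Shi}.

In case (a), $\{2,3\}$ is a component of the prime graph of $H$. The primes $2,5,7$ are pairwise nonadjacent, so $H$ is insoluble. It is not a Frobenius group, because $SL_2(5)$ has elements of order $10$. By the Gruenberg--Kegel theorem \cite{Wil}, $H$ has a nilpotent normal $\{2,3\}$-subgroup $N$ such that $H/N$ is almost simple, with socle $S$ of $\{2,3\}$-index. Thus $35$ divides $|S|$, and $S$ satisfies $(*)$. The lists of prime graph components in \cite{Wil,Kon} leave only $A_7$, $L_3(4)$ and $Sz(q)$. In the first two cases $\omega(H)=\{1,\dots,7\}$, and $H\simeq A_7$ by \cite{BS91}.

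Let $S=Sz(q)$. Then $7$ divides $q-1$, and $S$ contains a Frobenius group of order $2^3\cdot7$. If $O_3(H)\ne1$, this group acts faithfully on it, giving an element of order $21$. Otherwise, as $3$ does not divide $|S|$, the group $H/N$ contains a field automorphism of order $3$. It centralizes an element of order $5$. Both cases contradict $(*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
A counterexample is $2$-closed and has a large element. So $O_2(G)\ne1$ is nilpotent, and $B=G/O_2(G)$ acts freely on the subgroup generated by the involutions of its centre. By Lemma \ref{quad}, any two elements of order $3$ in $B$ generate a finite Frobenius complement of odd order. In such a group the elements of prime order generate a cyclic subgroup. So $B$ has a unique subgroup of order $3$, and it is central. But $B$ has a large element.
\end{proof}

{\bf Example 1.} The following construction is well known. Let $p\ge665$ be a prime. Adian's torsion-free group $A$ has a central subgroup $\gen z$ such that $A/\gen z$ is an infinite two-generator group of exponent $p$ \cite{Adi}. In $B=A/\gen{z^p}$ the image of $\gen z$ is the only subgroup of order $p$. So $B$ acts freely on the ideal $N$ of $(\mathbb Z/4\mathbb Z)B$ generated by $z-1$. The group $N\rtimes B$ has spectrum $\{1,2,4,p,p^2\}$ and is not locally finite.\medskip

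{\bf Example 2.} Let $U=\mathbb F_2^3$ and let $B\le GL(U)$ have order $21$. Define a group $N$ on $U\times U\times\Lambda^2U$ by
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+a\wedge b').$$
Elements of order $7$ in $B$ act on $N$ without fixed points. An element $x$ of order $3$ has a one-dimensional fixed space in each of $U$ and $\Lambda^2U$, so $C_N(x)$ is elementary abelian. Hence $N\rtimes B$ has spectrum $\{1,2,3,4,6,7\}$, although $x$ has nontrivial fixed points on every chief factor of $N\rtimes B$ inside $N$.

\end{document}
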